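\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}

\def\RR{\mathbb R}
\def\H{\mathcal H}\def\Y{\mathcal Y}\def\C{\mathcal C}\def\B{\mathcal B}\def\E{\mathcal E}
\def\<{\langle}\def\>{\rangle}
\def\ph{\varphi}\def\eps{\varepsilon}\def\d{\partial}
\def\dimH{\dim_{\mathrm H}}\def\dimP{\dim_{\mathrm P}}
\def\len{\operatorname{len}}\def\spt{\operatorname{spt}}\def\Ima{\operatorname{Im}}

\title{When does a proximity operator determine its penalty?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gribonval and Nikolova characterized the proximity operators of possibly nonconvex penalties through convex potentials, and proved that penalty and potential are unique up to additive constants on polygonally connected sets. We find how far this hypothesis can be weakened, in every dimension. For a locally bounded operator, uniqueness holds on every connected subset of the plane, on connected subsets of $\RR^3$ of Hausdorff dimension less than $5/4$, and on connected sets of $\sigma$-finite length in any Hilbert space. In $\RR^n$ it also holds on connected sets of packing dimension less than $n/(n-1)$ and along H\"older paths of exponent $1-1/n$. All these exponents are optimal. In particular, uniqueness fails on a path of Hausdorff dimension $5/4$ in $\RR^3$, and on one of Hausdorff dimension $1$ in $\RR^4$. The results cover Bregman proximity operators. They also answer, for the quadratic cost, a question of Ford on the uniqueness of Kantorovich potentials.
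\end{abstract}

\maketitle

\section{Introduction and overview}

A proximity operator may be known through a formula, or through its values on a set of signals, before any penalty is attached to it. One then asks whether a penalty exists, and whether the operator determines it. Existence was settled by Moreau \cite{Moreau} for convex penalties and by Gribonval and Nikolova \cite{GN} in general. This paper is about uniqueness, for which the main theorem of \cite{GN} gives only a sufficient condition.

\subsection{Uniqueness of penalties and potentials}
Let $\H$ be a real Hilbert space and let $\Y\subset\H$ be non-empty. A function $f:\Y\to\H$ is a \emph{proximity operator} of a proper function $\ph:\H\to\RR\cup\{+\infty\}$, the \emph{penalty}, if $f(y)$ minimizes $x\mapsto\frac12\|y-x\|^2+\ph(x)$ for each $y\in\Y$. A \emph{potential} of $f$ is a proper convex lower semicontinuous (l.s.c.) function $\psi$ such that $f(y)\in\d\psi(y)$ on $\Y$.

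\begin{proposition}[{\cite[Theorems 1 and 4]{GN}}]\label{GN}
A function $f:\Y\to\H$ has a penalty if, and only if, it has a potential. For any penalty $\ph$ and any potential $\psi$, the function
\begin{equation}\label{rel}
y\mapsto \psi(y)-\<y,f(y)\>+\tfrac12\|f(y)\|^2+\ph(f(y))
\end{equation}
is constant on each polygonally connected subset of $\Y$.
\end{proposition}

Polygonal connectedness means that any two points are joined inside the set by finitely many segments. In the related setting of optimal transport with bounded target, Ford \cite[Theorem 1.2]{Ford} showed that rectifiable paths suffice. He asked whether connectedness alone does, and whether rectifiability is the right limiting hypothesis \cite[Open problem 2]{Ford}. The answer depends on the dimension of the space. We write $\dimH$ and $\dimP$ for Hausdorff and packing dimension.

\begin{definition}
Let $n=\dim\H$. A set $E\subset\H$ is \emph{thin} if at least one of the following holds:
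\begin{enumerate}[\rm(T1)]
\item $n\le2$;
\item $E$ has $\sigma$-finite length ($n$ is arbitrary, possibly infinite);
\item $n=3$ and $\dimH E<5/4$;
\item $3\le n<\infty$ and $\dimP E<n/(n-1)$;
\item $3\le n<\infty$ and $E$ is the image of a H\"older path of exponent $1-1/n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{intro}
Let $f:\Y\to\H$ be a proximity operator, and let $\C\subset\Y$ be a connected thin set on which $f$ is locally bounded. Then \eqref{rel} is constant on $\C$ for any penalty and any potential. Hence any two potentials differ by a constant on $\C$, and any two penalties differ by a constant on $f(\C)$.
\end{theorem}

This is a special case of our main result, Theorem~\ref{main}. That theorem treats all the data-fidelity terms of \cite{GN}. It also replaces local boundedness by a weaker condition, which is automatic on polygonal paths, so that it contains the uniqueness statements of \cite[Theorem 3]{GN}.

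\subsection{Optimality of the exponents}

\begin{theorem}\label{sharp}
Let $3\le n<\infty$. There are a continuous path $\gamma$ in $\RR^n$ with image $\C$, and a continuous injective proximity operator $f:\C\to\RR^n$, with two potentials whose difference is not constant on $\C$ and two penalties whose difference is not constant on $f(\C)$. The path can be chosen to have either of the following properties:
\begin{enumerate}[\rm(a)]
\item $\dimH\C=5/4$ if $n=3$, and $\dimH\C=1$ if $n\ge4$;
\item $\gamma$ is H\"older of every exponent less than $1-1/n$, and $\dimP\C=n/(n-1)$.
\end{enumerate}
\end{theorem}

The two theorems give the following sharp conditions for uniqueness on connected sets.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & $n\le2$ & $n=3$ & $4\le n<\infty$\\ \hline
Hausdorff size & no condition & $\dimH<5/4$ & $\sigma$-finite length\\
Packing dimension & no condition & $<3/2$ & $<n/(n-1)$\\
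H\"older exponent of a path & no condition & $\ge2/3$ & $\ge1-1/n$
\end{tabular}
\end{center}
The examples embed in any Hilbert space of larger dimension. In infinite dimension, therefore, $\sigma$-finite length cannot be replaced by Hausdorff dimension one, or by a H\"older condition of any exponent less than one.

\subsection{Organization of the paper}
Section~\ref{sec:main} states the main theorem, derives it from a Sard-type theorem, and illustrates its hypotheses. Section~\ref{sec:ot} gives the application to optimal transport. The proofs of the Sard-type theorem and of Theorem~\ref{sharp} are in the Appendix.

\subsection{Discussion}
The difference of two potentials is critical, in a weak sense, at each point of $\Y$. This ties the problem to the Morse--Sard theorem. Whitney \cite{Whitney} found a $C^2$ function on $\RR^3$ that is not constant on an arc of critical points. Adding it, near the arc, to a large multiple of $\|y\|^2$ already shows that connectedness is not enough in $\RR^3$. However, a $C^2$ example needs a set of Hausdorff dimension at least two (see Norton \cite{Norton}). The thresholds above are smaller because the curvature of a convex function can be unbounded and very anisotropic.

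Case (T1) is essentially known. The planar Morse--Sard theorem for differences of convex functions is due to Landis \cite{Landis} and Pavlica and Zaj\'i\v cek \cite{PZ}, and Rataj and Zaj\'i\v cek \cite[Section 3]{RZ} handle nonsmooth critical points. We include a short proof based on Minty's parametrization \cite{Minty}. Case (T2) adapts a classical argument for $C^1$ functions. The main contributions are (T3)--(T5) and the matching examples.

Our covering arguments use a functional form of Macbeath regions. Lemma~\ref{engulf} is their engulfing property, due to Ewald, Larman and Rogers \cite{ELR}. Lemma~\ref{integral} is an analogue of the volume-sensitive counting bound that Arya, Arya, da Fonseca and Mount \cite{AAFM} obtain by polarity. The examples follow Whitney's scheme of joining the pieces of a Cantor set by arcs on which the function is constant.

The conditions in the table are optimal among conditions on a dimension or a H\"older exponent. They are not necessary for an individual set, since a ball is a set of uniqueness. We leave the existence part of \cite{GN}, which is already an equivalence, unchanged.

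\section{Main results}\label{sec:main}

\subsection{Detailed notations}
We write $\B_r$ for the closed ball of radius $r$ centered at $0$, and $|S|$ for the Lebesgue outer measure of $S$ in the relevant dimension. The length $\len(E)$ is the one-dimensional Hausdorff measure of $E$. We use the standard fact \cite{Falconer} that a set of packing dimension less than $s$ is a countable union of bounded sets of upper box dimension less than $s$.

A triple $(\theta_0,\theta_1,\xi)$, with $\theta_i:E\to\RR$ and $\xi:E\to\H$, is \emph{compatible} on $E\subset\H$ if
\begin{equation}\label{compat}
\theta_i(y')\ge\theta_i(y)+\<\xi(y),y'-y\>,\qquad y,y'\in E,\quad i=0,1.
\end{equation}
In this case the convex l.s.c. function
\begin{equation}\label{ext}
\bar\theta_i(z):=\sup_{y\in E}\{\theta_i(y)+\<\xi(y),z-y\>\}
\end{equation}
equals $\theta_i$ on $E$, and $\xi(y)\in\d\bar\theta_i(y)$ for $y\in E$. We always put $u:=\theta_1-\theta_0$. Exchanging $y$ and $y'$ shows that the slack in \eqref{compat} is at most $\<\xi(y')-\xi(y),y'-y\>$. As $u(y')-u(y)$ is the difference of the two slacks,
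\begin{equation}\label{basic}
|u(y')-u(y)|\le\<\xi(y')-\xi(y),y'-y\>,\qquad y,y'\in E.
\end{equation}
In particular $\xi$ is monotone.

\begin{definition}
Given $\xi:\C\to\H$, the set $\C\subset\H$ is \emph{$\xi$-connected} if any two of its points lie in a connected thin set $E\subset\C$ such that, for each $y\in E$,
\begin{equation}\label{cont}
\<\xi(y')-\xi(y),y'-y\>\to0\quad\text{as } y'\to y \text{ in } E.
\end{equation}
\end{definition}

\begin{remark}\label{poly}
Condition \eqref{cont} holds if $\xi$ is locally bounded on $E$. If $\xi$ is monotone, it also holds on each segment $\{y+tv:0\le t\le1\}\subset\C$, because $t\mapsto\<\xi(y+tv),v\>$ is nondecreasing and hence bounded. It then holds on finite unions of segments. Thus a polygonally connected set is $\xi$-connected for every monotone $\xi$.
\end{remark}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\H,\H'$ be Hilbert spaces and let $\Y\subset\H'$ be non-empty. Consider arbitrary functions $f,A:\Y\to\H$, $B:\H\to\H'$, $a:\Y\to\RR$ and $b,\ph:\H\to\RR\cup\{+\infty\}$, with $b+\ph$ proper.
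\begin{enumerate}[\rm(a)]
\item Assume that $f(y)$ minimizes $x\mapsto a(y)-\<x,A(y)\>+b(x)+\ph(x)$ for each $y\in\Y$. Let $g$ be a proper convex function with $A(y)\in\d g(f(y))$ on $\Y$. Let $\C\subset\Ima(f)$ be $\xi$-connected for some selection $\xi(x)\in A(f^{-1}(x))$. Then there is $K\in\RR$ such that
\[ g(x)=b(x)+\ph(x)+K,\qquad x\in\C. \]
\item Assume that $f(y)$ minimizes $x\mapsto a(y)-\<B(x),y\>+b(x)+\ph(x)$ for each $y\in\Y$. Let $\psi$ be a proper convex function with $B(f(y))\in\d\psi(y)$ on $\Y$. Let $\C'\subset\Y$ be $(B\circ f)$-connected. Then there is $K'\in\RR$ such that
\[ \psi(y)=\<B(f(y)),y\>-b(f(y))-\ph(f(y))+K',\qquad y\in\C'. \]
\end{enumerate}
In both parts, the exponents in the definition of thinness are optimal in the sense of Theorem~\ref{sharp}, and condition \eqref{cont} cannot be dropped.
\end{theorem}

By Remark~\ref{poly}, this contains parts (b) and (d) of \cite[Theorem 3]{GN}. For the Bregman divergence of a differentiable convex function $h$, one takes $A=\nabla h$ or $B=\nabla h$, according to the order of its arguments.

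Theorem~\ref{main} rests on the following result, which is proved in Appendices~\ref{app:easy}--\ref{app:T4}. It makes no measurability or boundedness assumption.

\begin{theorem}\label{sard}
Let $(\theta_0,\theta_1,\xi)$ be compatible on $E\subset\H$.
\begin{enumerate}[\rm(a)]
\item If $E$ satisfies one of {\rm(T1)--(T4)}, then $|u(E)|=0$.
\item If $E$ is connected and thin, and $u$ is continuous on $E$, then $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
In (a), the minimizing property says that $b+\ph$ is finite on $\C$ and satisfies \eqref{compat} there. So $(b+\ph,g,\xi)$ is compatible on $\C$. In (b), set
\[
\theta_0(y):=\<B(f(y)),y\>-b(f(y))-\ph(f(y))=\max_x\{\<B(x),y\>-b(x)-\ph(x)\}.
\]
Testing the maximum that defines $\theta_0(y')$ with $x=f(y)$ shows that $(\theta_0,\psi,B\circ f)$ is compatible on $\C'$. In both cases, \eqref{basic} and \eqref{cont} make $u$ continuous on the thin sets joining pairs of points, and Theorem~\ref{sard}(b) applies.

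For the last assertion, Remark~\ref{convert} below converts a compatible triple with $\xi$ injective and $u$ non-constant into a counterexample to either part. Such triples are given in Appendix~\ref{app:sharp} and Example~\ref{circle}.
\end{proof}

\subsection{Standard proximity operators and examples}
Theorem~\ref{intro} is Theorem~\ref{main}(b) with $B$ the identity and $a=b=\frac12\|\cdot\|^2$.

\begin{remark}\label{convert}
Let $(\theta_0,\theta_1,\xi)$ be compatible on $\C$. Then $f:=\xi$ has the potentials $\bar\theta_0,\bar\theta_1$ and the penalties $\ph_i:=\bar\theta_i^{\,*}-\frac12\|\cdot\|^2$, where $*$ denotes convex conjugation. Fenchel's equality gives $\ph_1(f(y))-\ph_0(f(y))=-u(y)$. If $\xi$ is injective, we may also take $\Y:=\xi(\C)$ and $f:=\xi^{-1}$, so that $\Ima(f)=\C$. Then $\ph:=\bar\theta_0-\frac12\|\cdot\|^2$ is a penalty, $g:=\bar\theta_1$ satisfies $y\in\d g(f(y))$, and $g-\frac12\|\cdot\|^2-\ph=u$ on $\C$.
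\end{remark}

\begin{corollary}
A non-empty compact set $\C\subset\RR^2$ is connected if, and only if, every bounded proximity operator on $\C$ has a potential that is unique on $\C$ up to a constant.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{intro}. If $\C$ splits into two non-empty sets $\C_0,\C_1$ at distance $\delta>0$, take $\xi(y)=y$, $\theta_0=\frac12\|\cdot\|^2$ and $\theta_1=\theta_0+\frac12\delta^2\mathbf 1_{\C_1}$.
\end{proof}

\begin{example}[A circle]\label{circle}
Fix a point $e$ of the unit circle $\C\subset\RR^2$. Put $\xi(e):=0$ and $\xi(y):=2y/\|y-e\|^2$ for $y\ne e$. Then $\<\xi(y),y'-y\>=-\|y'-y\|^2/\|y-e\|^2$ for $y\neq e$. Hence $\theta_0:=0$ and $\theta_1:=-\mathbf 1_{\{e\}}$ form a compatible triple with $\xi$. Condition \eqref{cont} fails only at $e$, and uniqueness fails on a smooth planar curve.
\end{example}

\section{When is a Kantorovich potential unique?}\label{sec:ot}

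Let $\mu,\mu'$ be compactly supported probability measures on $\RR^n$, and let $c$ be a continuous cost. We call \emph{Kantorovich potentials} a pair $(\alpha,\beta)$ of continuous functions on $\spt\mu$ and $\spt\mu'$ that maximizes $\int\alpha\,d\mu+\int\beta\,d\mu'$ subject to $\alpha(y)+\beta(x)\le c(y,x)$. By duality \cite[Theorem 5.10]{Villani}, every such pair achieves equality on the support of every optimal plan. Earlier uniqueness results assume that $\spt\mu$ is the closure of a connected open set (see \cite{SHM} and its references), or that it is rectifiably connected \cite{Ford}. Ford's theorem allows $C^1$ costs, whereas we need $C^2$.

\begin{corollary}
If $c$ is $C^2$ and $\spt\mu$ is connected and thin, then $\alpha$ is unique up to a constant. For the quadratic cost, uniqueness can fail when $\spt\mu$ is any of the paths constructed for Theorem~\ref{sharp}.
\end{corollary}
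\begin{proof}
Fix an optimal plan. For each $y\in\spt\mu$, choose $x_y$ such that $(y,x_y)$ lies in its support. By compactness there is $\Lambda$ such that any two optimal $\alpha_0,\alpha_1$ satisfy
\[
\alpha_i(y')-\alpha_i(y)\le c(y',x_y)-c(y,x_y)\le\<\nabla_yc(y,x_y),y'-y\>+\tfrac\Lambda2\|y'-y\|^2 .
\]
So the functions $\theta_i:=\frac\Lambda2\|\cdot\|^2-\alpha_i$ are compatible with $\xi(y):=\Lambda y-\nabla_yc(y,x_y)$, and Theorem~\ref{sard}(b) applies.

For the second claim, take $\mu$ with support $\C$, and let $\mu'$ be its image under $f$. If $\psi$ is either potential of Theorem~\ref{sharp}, the pair $(\frac12\|\cdot\|^2-\psi,\frac12\|\cdot\|^2-\psi^*)$ is admissible for $c=\frac12\|y-x\|^2$ and achieves equality on the graph of $f$. It is continuous on the supports, because $\psi$ is Lipschitz in our construction and $f$ is a homeomorphism onto its image. So both pairs are optimal.
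\end{proof}

For the quadratic cost, Open problem 2 of \cite{Ford} therefore has a positive answer exactly when $n\le2$, and rectifiability is not the limiting hypothesis.

Example~\ref{circle} also shows that the boundedness of the target in Ford's theorem cannot be removed for this cost, which bears on his Open problem 1. Give $\mu$ an atom at $e$ and a density proportional to $\|y-e\|^4$ on the circle. Its image under $\xi$ has a finite second moment, and the two resulting pairs of integrable potentials are both optimal.

\appendix
\section{Proofs}

For $F\subset E$, put $m(F):=|u(F)|$. This set function is monotone and countably subadditive. Under (T1)--(T4), part (b) of Theorem~\ref{sard} follows from part (a), since $u(E)$ is then an interval.

To prove (a), we may split $E$ into countably many pieces, and multiply the triple by a positive constant on each piece. We may thus assume that $\|\xi\|\le1/8$ and, in finite dimension, that $\operatorname{diam}E\le1/2$. The functions $\bar\theta_i$ in \eqref{ext} are then finite and $\frac18$-Lipschitz.

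\subsection{Cases (T1), (T2) and (T5)}\label{app:easy}
The following lemma is a familiar step in Sard-type arguments; compare Bates \cite{Bates}.

\begin{lemma}\label{flat}
Let $n\ge2$ and $Z\subset\RR^n$. If $v:Z\to\RR$ satisfies $|v(z)-v(z')|\le L\|z-z'\|^n$, then $|v(Z)|=0$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is compact. Suppose the inequality holds with a constant $L'$ for all pairs in $Z'\subset Z$ closer than some $\delta>0$. Covering $Z'$ by small cubes gives $|v(Z')|\le C_nL'|Z'|$. In particular, the points of $Z$ that are not density points have a null image.

Fix an integer $N$. Let $z$ be a density point and let $z'\in Z$ be close enough to $z$. Each of the points dividing $[z,z']$ into $N$ equal parts is then within $\|z-z'\|/N$ of $Z$. Chaining gives $|v(z)-v(z')|\le3^nLN^{1-n}\|z-z'\|^n$. The density points are an increasing union of sets on which this holds with a uniform $\delta$. So their image has measure at most $C_n3^nLN^{1-n}|Z|$. Let $N\to\infty$.
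\end{proof}

\emph{Case {\rm(T1)}.} We may assume that $n=2$. With $z=y+\xi(y)$ and $z'=y'+\xi(y')$, inequality \eqref{basic} gives $|u(y)-u(y')|\le\frac14\|z-z'\|^2$. So $u$ is a function of $z$, and Lemma~\ref{flat} applies.

\medskip
\emph{Case {\rm(T2)}.} We may assume that $\len(E)<\infty$. Then $E$ is separable. After projecting $\xi$ on the closed span of $E$, we may assume that $\H$ is separable, with a dense sequence $(x_j)$. Fix $\eps>0$, and let $E_j$ be the closure in $E$ of $\{y:\|\xi(y)-x_j\|\le\eps\}$. By \eqref{basic} and the continuity of $u$, this function is $2\eps$-Lipschitz on $E_j$. The sets $F_j:=E_j\setminus\bigcup_{l<j}E_l$ partition $E$ into relatively Borel sets. Hence $m(E)\le2\eps\sum_j\len(F_j)=2\eps\len(E)$. Let $\eps\to0$.

\medskip
\emph{Case {\rm(T5)}.} Let $\gamma:[0,1]\to E$ be the H\"older path, and suppose that the continuous function $u\circ\gamma$ is not constant. Passing to a subpath, we may assume that $u(\gamma(0))<u(\gamma(1))$. For $\lambda$ between these values, let $s(\lambda)$ be the first time at which $u\circ\gamma=\lambda$. The function $s$ is increasing and bounded, hence differentiable almost everywhere. So almost every $\lambda$ lies in one of the sets
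\[ Z_j:=\{\lambda:\ |s(\lambda')-s(\lambda)|\le j|\lambda'-\lambda|\text{ for all }\lambda'\}. \]
Put $x_\lambda:=\xi(\gamma(s(\lambda)))$. For $\lambda,\lambda'\in Z_j$, inequality \eqref{basic} gives
\[
|\lambda-\lambda'|\le C_j\|x_\lambda-x_{\lambda'}\|\,|\lambda-\lambda'|^{1-1/n},
\quad\text{that is,}\quad |\lambda-\lambda'|\le C_j^n\|x_\lambda-x_{\lambda'}\|^n .
\]
Lemma~\ref{flat}, applied to $x_\lambda\mapsto\lambda$, shows that every $Z_j$ is null. This is a contradiction.

\subsection{Sections and their packing}\label{app:sections}
From now on $\H=\RR^n$. In this subsection and the next, the constants in $\lesssim$ and $\approx$ depend only on $n$.

We use John's theorem \cite{John}. For a convex body $D\subset\RR^k$ there are a point $x_0$ and a centered ellipsoid $\E$ with $x_0+\E\subset D\subset x_0+k\E$. If $D$ is symmetric, one can take $x_0=0$ and replace $k$ by $\sqrt k$.

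For a symmetric convex body $S\subset\RR^n$, let $\varrho_i(S)$ be the largest radius of a centered Euclidean disc of dimension $n-i+1$ contained in $S$. Then $\varrho_1\le\dots\le\varrho_n$, and $\varrho_i(S\cap\B_r)=\min(\varrho_i(S),r)$. For an ellipsoid, the $\varrho_i$ are the semi-axes. Moreover,
\begin{equation}\label{radii}
|S|\approx\varrho_1\cdots\varrho_n,\qquad \sum_\Pi|S\cap\Pi|^{-2}\approx(\varrho_1\cdots\varrho_k)^{-2},
\end{equation}
where $\Pi$ ranges over the coordinate $k$-planes. By John's theorem it suffices to check this for ellipsoids. There the second formula holds because the principal $k\times k$ minors of a matrix sum to the $k$-th elementary symmetric function of its eigenvalues.

Set $\Psi:=\bar\theta_0+\bar\theta_1+\frac14\|\cdot\|^2$ and $\Delta_v(y):=\Psi(y+v)+\Psi(y-v)-2\Psi(y)$. For $0<h,r\le1$, define the \emph{sections}
\[
S(y,h):=\{v:\Delta_v(y)\le h\},\qquad S_r(y,h):=S(y,h)\cap\B_r .
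\]
The function $v\mapsto\Delta_v(y)$ is even and convex, and $\frac12\|v\|^2\le\Delta_v(y)\le\frac12\|v\|+\frac12\|v\|^2$. Therefore
\begin{equation}\label{nest}
\B_h\subset S(y,h)\subset\B_{\sqrt{2h}},\qquad \tfrac{h'}{h}S(y,h)\subset S(y,h')\subset S(y,h)\quad(h'\le h).
\end{equation}
For $y\in E$, both numbers $\bar\theta_i(y+v)-\bar\theta_i(y)-\<\xi(y),v\>$ lie in $[0,\Delta_v(y)]$. Hence
\begin{equation}\label{osc}
m\bigl(E\cap(y+S(y,h))\bigr)\le2h,\qquad y\in E.
\end{equation}
It remains to count sections.

\begin{lemma}\label{engulf}
If $z\in y+\frac12S_r(y,h)$, then $\frac14S_r(y,h)\subset S_r(z,h)\subset2S_r(y,h)$.
\end{lemma}
\begin{proof}
Subtract from $\Psi$ a supporting affine function at $y$. Then $\Psi\ge0$, and $\Psi\le h$ on $y+S_r(y,h)$. For $v\in\frac12S_r(y,h)$ we get $\Delta_v(z)\le2h$, which gives the first inclusion.

Write $z=y+p$. Since $y\pm v/2$ is the midpoint of $z\pm v$ and $y-p$, convexity gives $\Delta_{v/2}(y)\le\frac12\Delta_v(z)+\Delta_p(y)$. As $\Delta_p(y)\le h/2$, the second inclusion follows.
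\end{proof}

For a convex function $\Phi$, let $\d_h\Phi(y)$ be the set of all $x$ such that $\Phi(z)\ge\Phi(y)+\<x,z-y\>-h$ for every $z$.

\begin{lemma}\label{integral}
Let $\Phi$ be continuous and convex on a convex body of $\RR^k$, and $+\infty$ outside. Let $U$ be a Borel subset of the interior of this body, with $\d_h\Phi(y)\subset\B_\Lambda$ for $y\in U$. Put $M(y):=\{v:\Phi(y+v)+\Phi(y-v)-2\Phi(y)\le h\}$. Then
\[ \int_U|M(y)|^{-2}\,dy\le C_k(\Lambda/h)^k. \]
\end{lemma}
\begin{proof}
Fix $y\in U$ and let $D:=\d_h\Phi(y)$. We first claim that
\begin{equation}\label{width}
\sup_{x,x'\in D}\<x-x',v\>\ge h/2\qquad\text{for every } v\notin M(y).
\end{equation}
Subtracting an affine function, assume that $\Phi\ge\Phi(y)=0$, so that $0\in D$. Changing the sign of $v$ if needed, we have $\Phi(y+v)>h/2$. Take an affine minorant $l$ of $\Phi$, with slope $x$, such that $l(y+v)>h/2$. Since $l(y)\le0$, we have $\<x,v\>\ge\max(h/2,-l(y))$. With $\lambda:=h/(2\<x,v\>)\le1$, the function $\lambda l$ is a minorant of $\Phi$ and $\lambda l(y)\ge-h/2$. Thus $\lambda x\in D$, which proves \eqref{width}.

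As $M(y)$ is bounded, \eqref{width} shows that $D$ is a convex body. Let $x_0+\E\subset D\subset x_0+k\E$, and let $\E^\circ$ be the polar of $\E$. By \eqref{width}, $\frac h{5k}\E^\circ\subset M(y)$.

Put $V(x):=|\{y'\in U:x\in\d_h\Phi(y')\}|$. If $x\in\d_h\Phi(y')$ and $x'\in D$, adding the two defining inequalities gives $\<x'-x,y'-y\>\le2h$. For $x\in x_0+\frac12\E$ this forces $y'\in y+4h\E^\circ$, so $V(x)\le(4h)^k|\E^\circ|$. Since $|\E||\E^\circ|$ depends only on $k$,
\[
\int_{\d_h\Phi(y)}\frac{dx}{V(x)}\ge\frac{c_k}{h^k|\E^\circ|^2}\ge\frac{c_k'h^k}{|M(y)|^2}.
\]
By Tonelli's theorem, the integral of the left-hand side over $y\in U$ is at most $|\B_\Lambda|$.
\end{proof}

\begin{lemma}\label{pack}
Let $h\le h_0\le1$, $P:=S_r(y_0,h_0)$ and $F\subset y_0+\frac12P$. Let $T$ be a linear map with $\B_1\subset TP\subset\B_{\sqrt n}$. There are finitely many $y_j\in F$ such that the bodies $P_j:=S_r(y_j,h)$ satisfy $P_j\subset2P$, $F\subset\bigcup_j(y_j+\frac12P_j)$, and
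\begin{equation}\label{packineq}
\sum_j\frac{|TP_j|}{\bigl(\varrho_1(TP_j)\cdots\varrho_k(TP_j)\bigr)^2}\lesssim(h_0/h)^k,\qquad0\le k\le n.
\end{equation}
\end{lemma}
\begin{proof}
Choose a maximal family in $F$ such that the sets $Q_j:=y_j+\frac1{18}P_j$ are disjoint. It is finite by \eqref{nest}. For $z\in F$, the set $z+\frac1{18}S_r(z,h)$ meets some $Q_j$ at a point $z'$. By Lemma~\ref{engulf}, $S_r(z,h)\subset4S_r(z',h)\subset8P_j$, so $z\in y_j+\frac12P_j$. The same lemma gives $P_j\subset S_r(y_j,h_0)\subset2P$. Hence $Q_j\subset y_0+\frac34P$, which proves \eqref{packineq} for $k=0$.

Let $k\ge1$. Subtract an affine function so that $0\le\Psi\le h_0$ on $y_0+P$, and use the coordinates $T(y-y_0)$. Fix a coordinate $k$-plane $\Pi$, and let $\Phi$ be the restriction of $\Psi$ to a slice of $TP$ parallel to $\Pi$. Each point of $\frac34TP$ is the center of a ball of radius $1/4$ contained in $TP$. At such points, therefore, $\d_h\Phi\subset\B_{8h_0}$.

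At a point corresponding to $y\in Q_j$, the set $M$ of Lemma~\ref{integral} is contained in $\Pi\cap T(S(y,h)\cap P)$. By Lemma~\ref{engulf} it is thus contained in $\Pi\cap2TP_j$. Applying Lemma~\ref{integral} on each slice and integrating over the slices gives
\[ \sum_j|TP_j|\,|\Pi\cap TP_j|^{-2}\lesssim(h_0/h)^k. \]
Sum over $\Pi$ and use \eqref{radii}.
\end{proof}

\subsection{Global and local bounds}
Write $\varrho_i(y,h):=\varrho_i(S(y,h))$. Apply Lemma~\ref{pack} with $y_0\in E$ and $h_0=r=1$, so that $P=\B_1$. For $h\le1/2$, we find that any $F\subset E$ is covered by finitely many sets $y_j+S(y_j,h)$, with $y_j\in F$ and
\begin{equation}\label{global}
\sum_j\frac{\varrho_{k+1}\cdots\varrho_n}{\varrho_1\cdots\varrho_k}(y_j,h)\lesssim h^{-k},\qquad0\le k\le n.
\end{equation}

Now let $r\le1/4$ be a power of two. By \eqref{nest}, $\varrho_i(y,\cdot)$ is continuous and nondecreasing. Let $h_i(y)$ be the least $h$ with $\varrho_i(y,h)=r$. Then $r^2/2\le h_n\le\dots\le h_1\le r$. Let $\eta_i$ be the power of two with $\eta_i/2<h_i\le\eta_i$, so that
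\begin{equation}\label{type}
r\le\varrho_i(y,\eta_i)\le2r .
\end{equation}
We call $(\eta_1,\dots,\eta_n)$ the \emph{type} of $y$ at scale $r$. The number of types is $\lesssim\log^n(1/r)$.

\begin{lemma}\label{local}
Let $F\subset E$ have diameter at most $r/2$, and let all its points have the same type at scale $r$. Then:
\begin{enumerate}[\rm(a)]
\item $m(F)\lesssim\sqrt{\eta_1\eta_2}$;
\item for each $h\in(0,1]$, $m(F)\lesssim\sup_{y\in F}G(y,h)$, where
\[ G(y,h):=h\,\frac{|S_r(y,h)|}{r^n}\prod_{i=1}^n\max(1,\eta_i/h). \]
\end{enumerate}
\end{lemma}
\begin{proof}
For $y_0\in F$ we have $S_r(y_0,\eta_1)=\B_r$ and $F\subset y_0+\frac12\B_r$.

(a) Apply Lemma~\ref{pack} with $h_0=\eta_1$, $h=\eta_2$ and $Tv=v/r$. By \eqref{type}, all radii of $TP_j$ equal $1$, except possibly the first, which we denote by $p_j$. The cases $k=0$ and $k=1$ of \eqref{packineq} give $\sum p_j\lesssim1$ and $\sum1/p_j\lesssim\eta_1/\eta_2$. By the Cauchy--Schwarz inequality, the number of sections is $\lesssim\sqrt{\eta_1/\eta_2}$. Now use \eqref{osc}.

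(b) By \eqref{osc}, it suffices to cover $F$ by sets $y_j+\frac12S_r(y_j,h)$ with $y_j\in F$ and $\sum_jh/G(y_j,h)\lesssim1$. One set is enough if $h\ge\eta_1$. Put $\eta_{n+1}:=0$. Suppose that such a cover exists at height $\eta_k$, and let $\eta_{k+1}\le h\le\eta_k$. On this range,
\[ \frac h{G(y,h)}=\frac{r^nh^k}{\eta_1\cdots\eta_k\,|S_r(y,h)|}. \]
Apply Lemma~\ref{pack} to each piece $F\cap(y_0+\frac12P)$ of the cover, where $P=S_r(y_0,\eta_k)$.

By \eqref{type}, each $P_j$ contains a centered disc of dimension $n-k$ and radius $r$. Since $P\subset\B_r$, we have $\|Tv\|\ge\|v\|/r$. Also $TP_j\subset\B_{2\sqrt n}$. Hence $\varrho_i(TP_j)\approx1$ for $i>k$, and
\[ \varrho_1(TP_j)\cdots\varrho_k(TP_j)\approx|TP_j|\approx|P_j|/|P|. \]
Thus \eqref{packineq} becomes $\sum_jh^k/|P_j|\lesssim\eta_k^k/|P|$, that is, $\sum_jh/G(y_j,h)\lesssim\eta_k/G(y_0,\eta_k)$. Summing over the pieces gives the cover at height $h$. The induction has at most $n$ steps.
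\end{proof}

\subsection{Case (T3)}
Let $n=3$, and let $E_\eta$ be the set of points of a given type at scale $r$. Cover it as in \eqref{global}, with $h=\eta_1$. The cases $k=2$ and $k=3$, with the Cauchy--Schwarz inequality, give
\[
\sum_j\frac1{\varrho_1\varrho_2}\le\Bigl(\sum_j\frac{\varrho_3}{\varrho_1\varrho_2}\Bigr)^{1/2}\Bigl(\sum_j\frac1{\varrho_1\varrho_2\varrho_3}\Bigr)^{1/2}\lesssim\eta_1^{-5/2}.
\]
By \eqref{type} and \eqref{nest}, $\varrho_1(y_j,\eta_1)\le2r$ and $\varrho_2(y_j,\eta_1)\le2r\eta_1/\eta_2$. So the number of sections is $\lesssim r^2\eta_1^{-3/2}\eta_2^{-1}$, and \eqref{osc} yields
\begin{equation}\label{typebound}
m(E_\eta)\lesssim\frac{r^2}{\eta_1^{1/2}\eta_2}.
\end{equation}

Choose $s$ and $\eps>0$ with $\dimH E<s<5/4-\eps$. Let $X_r$ be the set of points whose type at scale $r$ satisfies $\eta_1^{1/2}\eta_2\ge r^{2-\eps}$. By \eqref{typebound}, $m(X_r)\lesssim r^\eps\log^3(1/r)$. For every other type,
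\[
\sqrt{\eta_1\eta_2}=\eta_1^{1/4}\bigl(\eta_1^{1/2}\eta_2\bigr)^{1/2}\le r^{5/4-\eps/2}.
\]
By Lemma~\ref{local}(a), $m(F\setminus X_r)\le C_\eps r^s$ for every $F\subset E$ of diameter at most $r/2$.

Given a small $\delta>0$, cover $E$ by subsets $F_l$ of diameter at most $r_l/2$, where the $r_l\le\delta$ are powers of two and $\sum r_l^s\le\delta$. Then
\[
m(E)\le\sum_{r=2^{-j}\le\delta}m(X_r)+\sum_lm(F_l\setminus X_{r_l}).
\]
Both sums tend to zero with $\delta$. \qed

\subsection{Case (T4)}\label{app:T4}
We may assume that $E$ has upper box dimension less than some $s<n/(n-1)$. Since $ns/(n+s)<1$, we can fix $\eps>0$ such that $s':=s+2\eps$ and $\beta:=1-2\eps$ satisfy
\begin{equation}\label{gap}
\frac{ns'}{n+s'}<\beta .
\end{equation}
Implied constants may now depend on $E$, $s$ and $\eps$. Suppose that $m(E)>0$. We first select a point whose sections obey two inequalities at all small scales, and then show that these inequalities are incompatible.

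\medskip
\emph{Step 1: choice of a point.} For $y\in E$ and $\tau\ge0$, put $\kappa_i(\tau):=\tau+\log_2\varrho_i(y,2^{-\tau})$. By \eqref{nest}, both $\kappa_i(\tau)$ and $\tau-\kappa_i(\tau)$ are nondecreasing, and $0\le\kappa_i(\tau)\le(\tau+1)/2$. For $\sigma\ge2$ define
\[
\tau_i(\sigma):=\max\{\tau:\tau-\kappa_i(\tau)\le\sigma\},\qquad K_i(\sigma):=\tau_i(\sigma)-\sigma=\kappa_i(\tau_i(\sigma)),
\]
\[
W(\sigma,\tau):=\tau-\sum_i\bigl(\kappa_i(\tau)-K_i(\sigma)\bigr)_+ .
\]
Then $\tau_i(\sigma)\le2\sigma+1$, and $W$ is nondecreasing in $\sigma$ and Lipschitz in $\tau$. For integer $\sigma$ and $r=2^{-\sigma}$ we have $h_i=2^{-\tau_i(\sigma)}$. So \eqref{radii} gives $G(y,2^{-\tau})\approx2^{-W(\sigma,\tau)}$.

For integer $\tau\ge1$, let $X_\tau$ be the set of $y$ with $\sum_i\kappa_i(\tau)\le(1-\eps)\tau$. By \eqref{global} with $k=n$, it is covered by $\lesssim2^{(1-\eps)\tau}$ sections of height $2^{-\tau}$. Hence $m(X_\tau)\lesssim2^{-\eps\tau}$.

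For integer $\sigma\ge2$, let $X'_\sigma$ be the set of $y$ such that $W(\sigma,\tau)\ge(s+\eps)\sigma$ for some integer $\tau\in[0,3\sigma]$. Split it into $\lesssim2^{s\sigma}$ sets of diameter at most $2^{-\sigma-1}$, and then according to the type and to $\tau$. Lemma~\ref{local}(b) gives $m(X'_\sigma)\lesssim\sigma^{n+1}2^{-\eps\sigma}$.

Both bounds are summable, so some $y\in E$ belongs to only finitely many of these sets. For this $y$, rounding to integers shows that
\begin{align}
\sum_i\kappa_i(\tau)&\ge\beta\tau&&\text{for all large real }\tau,\label{one}\\
W(\sigma,\tau)&\le s'\sigma&&\text{for all large real $\sigma$ and all }\tau\in[0,3\sigma].\label{two}
\end{align}

\medskip
\emph{Step 2: averaging over scales.} Consider the closed planar sets
\[
R_i:=\Bigl\{(\tau,t):\ \tau\ge0,\quad 0\le t\le\kappa_i(\tau),\quad\sum_l\min(\kappa_l(\tau),t)\le\beta\tau\Bigr\}.
\]
For large $\tau$, \eqref{one} gives a least $t^*$ with $\sum_l\min(\kappa_l(\tau),t^*)=\beta\tau$. The vertical slice of $R_i$ at $\tau$ is $[0,\min(\kappa_i(\tau),t^*)]$. So these $n$ slices have total length $\beta\tau$.

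Next fix a large $\sigma$, and slice along the line $\{(\sigma+t,t)\}$. If $(\sigma+t,t)\in R_i$, then $t\le K_i:=K_i(\sigma)$. Let $\bar t$ be the largest $t$ with $(\sigma+t,t)\in\bigcup_iR_i$, and put $\tau:=\sigma+\bar t\le3\sigma$. The slice of $R_i$ lies in $[0,t_i]$, where $t_i:=\min(K_i,\bar t)$.

If $\bar t\le K_i$, then $\tau\le\tau_i(\sigma)$ and $\bar t\le\kappa_i(\tau)\le K_i$. If $\bar t>K_i$, then $\tau>\tau_i(\sigma)$ and $K_i\le\kappa_i(\tau)\le\bar t$. In both cases,
\[ t_i=\min(\kappa_i(\tau),\bar t)-(\kappa_i(\tau)-K_i)_+ . \]
The first terms on the right sum to at most $\beta\tau\le\tau$. Hence $\sum_it_i\le W(\sigma,\tau)\le s'\sigma$ by \eqref{two}. Since $t\mapsto t/(\sigma+t)$ is concave and increasing,
\[
\sum_i\int_0^{t_i}\frac{dt}{(\sigma+t)^2}=\frac1\sigma\sum_i\frac{t_i}{\sigma+t_i}\le\frac1\sigma\cdot\frac{ns'}{n+s'} .
\]

Fix a large $T_0$. Integrate $\tau^{-2}$ over $R_i\cap\{T_0\le\tau\le T_1\}$ and sum over $i$. On these sets $\sigma=\tau-t$ lies in $[T_0/3,T_1]$. The two ways of slicing give
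\[
\beta\log\frac{T_1}{T_0}\le\frac{ns'}{n+s'}\log\frac{3T_1}{T_0}.
\]
As $T_1\to\infty$, this contradicts \eqref{gap}. The proof of Theorem~\ref{sard} is complete. \qed

\subsection{Proof of Theorem~\ref{sharp}}\label{app:sharp}
By Remark~\ref{convert}, it suffices to build a compatible triple on a suitable path, with $\xi$ continuous and injective and $u$ non-constant. The construction depends on a \emph{schedule} of sets $I_k\subset\{1,\dots,n\}$, $k\ge1$. Each $I_k$ is a pair, except that an arbitrary third index is added when $k$ is a perfect square. Put $e_i(k):=\#\{l\le k:i\in I_l\}$ and $\eps_k:=(k+1)^{-2}$.

\medskip
\emph{Step 1: boxes and connectors.} Denote by $Q^-$ and $Q^+$ the lowest and highest corners of a box $Q$. Start from $[0,1]^n$. Round $k$ consists of the steps $(k,1),\dots,(k,n)$. Step $(k,i)$ acts on the $i$-th side, of length $\ell$, of each current box $Q$.
\begin{itemize}
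\item If $i\in I_k$, we \emph{split}. Removing the middle open interval of length $\eps_k\ell$ leaves a lower child $Q_0$ and an upper child $Q_1$. The \emph{connector} joins $Q_0^+$ to $Q_1^-$ by three segments. The first and last are parallel to the $i$-th axis, and the second lies in the middle hyperplane of the gap.
\item If $i\notin I_k$, we \emph{squeeze}. Keeping the lowest quarter of the side leaves one child $Q_0$. The connector is the segment $[Q_0^+,Q^+]$, which is parallel to the $i$-th axis.
\end{itemize}
After round $k$, the union of the boxes is a product $\prod_iJ_{i,k}$, where $J_{i,k}$ consists of $2^{e_i(k)}$ intervals of a common length $\ell_i(k)$. Let $N_k$ be the number of boxes. Since $\prod_k(1-\eps_k)=1/2$,
\begin{equation}\label{sizes}
\tfrac12\,2^{e_i(k)-2k}\le\ell_i(k)\le2^{e_i(k)-2k},\qquad N_k=4^k\,2^{\lfloor\sqrt k\rfloor}.
\end{equation}

Give each connector of round $k$ the duration $\delta_k:=1/(k^2N_k)$. There are at most $nN_k$ of them, so the total duration is finite. Give each box the total duration of the connectors created in it and in its descendants. A box is traversed from $Q^-$ to $Q^+$ in the following order: $Q_0$, then the connector at constant speed, then $Q_1$ if it exists. The approximating paths, which cross the boxes of round $k$ along their diagonals, converge uniformly to a path $\gamma$. Its image $\C$ is contained in the union of the connectors and of $\prod_iJ_i$, where $J_i:=\bigcap_kJ_{i,k}$.

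Let $w(t)$ be the limit, as $k\to\infty$, of the proportion of the $N_k$ boxes completed by time $t$. This function is continuous and nondecreasing from $0$ to $1$. It is constant during each connector, and it increases by $1/N_k$ across each box left after round $k$.

\medskip
\emph{Step 2: separation.} Call two points \emph{$k$-separated} if, for some $i$, the interval between their $i$-th coordinates contains a subinterval of $J_{i,k-1}$ of length $\eps_k\ell_i(k-1)/2$. We claim that if $w(t)\ne w(t')$, then there is $k$ such that
\begin{equation}\label{sep}
\gamma(t)\text{ and }\gamma(t')\text{ are $k$-separated, and}\quad|w(t)-w(t')|\le1/N_{k-1}.
\end{equation}
There is a last box $Q$ whose time interval contains both $t$ and $t'$. Let $(k,i)$ be the step applied to it, and let $\ell=\ell_i(k-1)$. Then $|w(t)-w(t')|\le1/N_{k-1}$, and the two times do not both belong to the connector or to the same child.

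Suppose first that $t$ is an endpoint of the time interval of $Q$. If $t$ belongs to a child, then $t'$ does not belong to that child, and the $i$-th coordinates differ by at least $\ell/4$. Otherwise $t$ is the end of the connector of a squeeze and $t'$ belongs to the child, so they differ by at least $3\ell/4$. Thus \eqref{sep} holds in this case.

In general, we are done if the $i$-th coordinates differ by at least $\eps_k\ell/2$. If they do not, one time, say $t'$, belongs to a child $R$, and $\gamma(t)$ lies on the segment of the connector attached to $R$. Let $t''$ be the time at which $\gamma$ passes through the corner of attachment. Then $w(t'')=w(t)$, and each coordinate of $\gamma(t'')$ lies between those of $\gamma(t)$ and $\gamma(t')$. Also, $t''$ is an endpoint of the time interval of $R$, hence of the last box containing $t'$ and $t''$. The first case gives \eqref{sep} for $t',t''$, and therefore for $t,t'$.

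\medskip
\emph{Step 3: the convex functions.} Define integrable functions $\nu_i$ and a convex function $\Theta$ by
\[
\nu_i:=\sum_{k\ge1}\frac{\mathbf 1_{J_{i,k-1}}}{k^2|J_{i,k-1}|},\qquad\Theta(y):=\sum_i\int_0^{y_i}\!\!\int_0^{s}\nu_i(t)\,dt\,ds .
\]
The function $\Theta$ is $C^1$. Its gradient is injective on $[0,1]^n$, since $\nu_i\ge1$ on $[0,1]$. We have
\[
D(y',y):=\Theta(y')-\Theta(y)-\<\nabla\Theta(y),y'-y\>=\sum_i\int_{y_i}^{y_i'}(y_i'-t)\nu_i(t)\,dt,
\]
and each term is nonnegative. If $y$ and $y'$ are $k$-separated in coordinate $i$, then \eqref{sizes} gives
\[
D(y',y)\ge\frac{\eps_k^2\,\ell_i(k-1)}{8k^2\,2^{e_i(k-1)}}\ge\frac{4^{-(k-1)}}{16(k+1)^6}\ge\frac1{\Lambda N_{k-1}}
\]
for an absolute constant $\Lambda$. The last inequality uses the factor $2^{\lfloor\sqrt{k-1}\rfloor}$ that the triples contribute to $N_{k-1}$.

By \eqref{sep}, $|w(t)-w(t')|\le\Lambda D(\gamma(t'),\gamma(t))$ for all $t,t'$. So $u(\gamma(t)):=w(t)$ is well defined, and $(\Lambda\Theta,\ \Lambda\Theta+u,\ \Lambda\nabla\Theta)$ is compatible on $\C$. Moreover $u(\C)=[0,1]$. It remains to choose the schedule.

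\medskip
\emph{Step 4: proof of {\rm(a)}.} The countably many connectors have dimension one, so we need only bound $\dimH\prod_iJ_i$. Fix an increasing sequence of multiples $k_j$ of $4$, with $k_{j+1}\ge2k_j$ and $k_{j+1}/k_j\to\infty$. Below, $q$ ranges over this sequence. Earlier blocks and perfect squares contribute $o(q)$ to the counts $e_i$.

For $n=3$, use the pair $\{1,3\}$ when $q<k\le3q/2$, the pair $\{2,3\}$ when $3q/2<k\le7q/4$, and $\{1,2\}$ for all other $k$. Then
\[
e_3(q)=o(q),\qquad e_2(3q/2)=q+o(q),\qquad e_1(7q/4)=3q/2+o(q).
\]
By \eqref{sizes}, each of $\ell_3(q)$, $\ell_2(3q/2)$ and $\ell_1(7q/4)$ equals $2^{-2q+o(q)}$. So $\prod_iJ_i$ is covered by $2^{5q/2+o(q)}$ boxes of diameter $2^{-2q+o(q)}$. Hence $\dimH\C\le5/4$, and equality follows from Theorem~\ref{sard}.

For $n=4$, use $\{3,4\}$ when $q<k\le3q/2$, and $\{1,2\}$ for all other $k$. Then $e_3(q)$ and $e_4(q)$ are $o(q)$, while $e_1(3q/2)$ and $e_2(3q/2)$ are $q+o(q)$. The four corresponding lengths are $2^{-2q+o(q)}$, and the cover has $2^{2q+o(q)}$ boxes. Hence $\dimH\C=1$. For $n>4$, embed this triple in $\RR^n$.

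\medskip
\emph{Step 5: proof of {\rm(b)}.} Let the schedule run periodically through all pairs, so that $e_i(k)=2k/n+O(\sqrt k)$. The boxes left after round $k$ have diameter $d_k=4^{-k(1-1/n)+O(\sqrt k)}$, and $\delta_k=4^{-k+O(\sqrt k)}$. Fix $\alpha<1-1/n$. Then $d_{k-1}\le C_\alpha\delta_k^\alpha$, and $\delta_k/\delta_{k+1}$ is bounded.

Let $\delta_{k+1}<t'-t\le\delta_k$. The time axis is divided among the boxes left after round $k-1$ and the connectors of the rounds $l<k$. Each of these pieces lasts at least $\delta_k$, so $(t,t')$ overlaps at most two of them. Within such a box, the displacement is at most $d_{k-1}\le C'_\alpha(t'-t)^\alpha$. A connector of round $l$ has length at most $2d_{l-1}$, so the displacement along it is at most
\[
2d_{l-1}\frac{t'-t}{\delta_l}\le2C_\alpha\delta_l^{\alpha-1}(t'-t)\le2C_\alpha(t'-t)^\alpha .
\]
Thus $\gamma$ is H\"older of exponent $\alpha$, and $\dimP\C\le1/\alpha$. Letting $\alpha\to1-1/n$ gives $\dimP\C\le n/(n-1)$. Equality again follows from Theorem~\ref{sard}. \qed

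\end{document}
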